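\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hbar}{\overline{\mathcal{H}}_\Delta}
\newcommand{\Mbar}{\overline{M}{}^{\mathrm{trop}}_{g,b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Int}{Int}
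\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}

\title{Harnack curves and the secondary polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olarte compactified the moduli space of Harnack curves with a given Newton polygon by adding broken curves, called Harnack meshes. He decomposed the result into cells indexed by the faces of the secondary polytope, and conjectured that it is a CW complex. We prove, for every polygon, that the space of Harnack meshes is homeomorphic to the secondary polytope, cell by cell. The homeomorphism is explicit: its coordinates are the integrals over the amoeba of the harmonic measures of the boundary components. We also show that the space of meshes must be distinguished from the closure of the Harnack locus in the moduli space of abstract tropical curves. That closure is a quotient of the secondary polytope, and for a suitable dilation of any polygon it is not simply connected.

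The proof combines (1) potential theory on one half of a Harnack curve, viewed through its amoeba; (2) the Monge--Amp\`ere equation for the surface tension; and (3) the description of the secondary polytope as a set of averages of barycentric coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

A real algebraic curve in a toric surface is a (simple) \emph{Harnack curve} if its real locus has the largest possible number of components, and a single component contains all intersections with the toric divisors and visits these divisors in cyclic order. Mikhalkin~\cite{Mik00} proved that the topological type of such a curve depends only on its Newton polygon~$\Delta$. Mikhalkin--Rullg{\aa}rd~\cite{MR01} showed that, if ovals are allowed to shrink to points, these are the curves whose \emph{amoebas} have maximal area. By the work of Kenyon--Okounkov--Sheffield~\cite{KOS06}, they also occur as the spectral curves of periodic bipartite dimer models.

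The study of the moduli space $\cH_\Delta$ of Harnack curves began with Kenyon--Okounkov~\cite{KO06}. For curves of degree $d$ in the projective plane they proved that it is a closed orthant, with the areas of the holes of the amoeba and the distances between its tentacles as coordinates. Cr\'etois--Lang~\cite{CL18} proved connectedness in other toric surfaces. Olarte~\cite{Ola21} then showed that $\cH_\Delta\cong\RR^{m-3}\times\RR_{\geq0}^{|A|-m}$ for any lattice $m$-gon, where $A=\Delta\cap\ZZ^2$.

In the same paper, Olarte compactified $\cH_\Delta$ by allowing a curve to break into several Harnack curves along a subdivision of $\Delta$. The compactification is a union of open cells, indexed by the faces of the \emph{secondary polytope} of Gelfand--Kapranov--Zelevinsky~\cite{GKZ94}. He conjectured~\cite[Section 6]{Ola21} that it is a CW complex.\footnote{An earlier arXiv version of~\cite{Ola21} asserted a regular CW structure isomorphic to that of the secondary polytope. The final version leaves the CW property as a conjecture.} Knowing the open cells and their closure relations does not determine the topology of the closures. The analogous problems in total positivity were solved by Hersh~\cite{Her14} and Galashin--Karp--Lam~\cite{GKL22} long after the cells had been described.

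One difficulty here is that the faces arise in two different ways. An oval contracts, or two tentacles merge, at finite values of the coefficients, whereas a curve breaks only when the coefficients leave every compact set. The main contribution of this paper is a single map that extends continuously to both kinds of degeneration and identifies the compactification with the secondary polytope itself.

\subsection{The moduli space and its compactification}\label{sec:intro:model}

Let $f$ define a Harnack curve with Newton polygon $\Delta$, and let $\cA_f\subset\RR^2$ be its amoeba. The components $E_v$ of $\RR^2\setminus\cA_f$ are indexed by a subset $B_f\subset A$. A point of $A$ is missing from $B_f$ when an oval has contracted or two tentacles have merged.

A \emph{Harnack mesh} consists of a regular subdivision $S=\{B_1,\dots,B_r\}$ of $A$ and Harnack curves $f_1,\dots,f_r$ with $B_{f_i}=B_i$, which are truncations of one polynomial. We write $\cH_S$ for the set of meshes over $S$ and $\Hbar$ for the set of all meshes. A Harnack curve has an \emph{expanded spine}, a plane tropical curve whose bounded edges are dual to lattice segments in $\Delta$. The spine of a mesh is obtained by joining the spines of its pieces with edges of infinite length. We give $\Hbar$ the topology of convergence of these edge lengths in $[0,\infty]$, each edge being labelled by its dual segment. Section~\ref{sec:meshes} contains the precise definitions.

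Forgetting the labels of the bounded edges gives a map
\[
\Upsilon:\Hbar\to\Mbar
\]
to the compactified moduli space of abstract tropical curves. Here $g$ and $b$ are the numbers of interior and boundary lattice points of $\Delta$. In~\cite{Ola21} a mesh is identified with its image, so that the compactification is described both as the space of meshes and as the closure $Y_\Delta$ of $\Upsilon(\cH_\Delta)$. We will see that these two spaces can differ, and we treat both.

\subsection{Main results}

The interior of the amoeba is homeomorphic to one half of the complex curve, and so carries a conformal structure. Let $\omega_v$ be the harmonic measure of $\partial E_v$ in this structure, with $\omega_v=0$ for $v\notin B_f$. Define the \emph{moment map} $\mu$, with values in $\RR^A$, by
\begin{equation}\label{eq:intro:mu}
\mu_v(f)=\frac1{\pi^2}\int_{\cA_f}\omega_v(x)\dd x,\qquad v\in A.
\end{equation}
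For a mesh, we add the contributions of the pieces. Let $\Sigma\subset\RR^A$ be the secondary polytope, normalized as in Section~\ref{sec:secondary}, and let $F_S$ be its face corresponding to $S$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro:main}
For every $\Delta$, the moment map is a homeomorphism $\Hbar\to\Sigma$. It maps each $\cH_S$ onto the relative interior of $F_S$.
\end{theorem}

\begin{corollary}[Corollary~\ref{cor:cw}]
The space $\Hbar$ is a closed ball of dimension $|A|-3$. The cells $\cH_S$ make it a regular CW complex isomorphic to the secondary polytope.
\end{corollary}

This proves Olarte's conjecture for the space of Harnack meshes. Theorem~\ref{thm:main} also characterizes the topology algebraically: curves converge to a mesh exactly when suitable rescalings of their equations converge to the equations of the pieces.

For example, $z_1+z_2+z_1^{-1}z_2^{-1}-c$ defines a Harnack curve for $c\geq3$, and $\Sigma$ is a segment. At $c=3$ the oval is a point and $\mu_{(0,0)}=0$. As $c\to\infty$ the curve breaks into three lines and $\mu_{(0,0)}$ increases to $1/2$.

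For the closure among abstract tropical curves the corresponding statement is false.

\begin{theorem}[Theorem~\ref{thm:abstract}]\label{thm:intro:abstract}
The map $\Upsilon:\Hbar\to Y_\Delta$ is a quotient map. Every lattice polygon has an integer dilation $\Delta$ for which $\Upsilon$ identifies two vertices of $\Hbar$ and $Y_\Delta$ is not simply connected.
\end{theorem}

For these polygons $Y_\Delta$ has no regular CW structure with the face poset of $\Sigma$. Thus the cell decomposition of~\cite[Theorem 2]{Ola21} has to be understood on the space of meshes. We do not address the further question, raised in~\cite{Ola21}, of a natural smooth structure with generalized corners.

\subsection{The comparison inequality}

The gradient of the Ronkin function carries the interior of the amoeba onto $\Int\Delta\setminus B_f$, and its two components are harmonic. Consequently, as functions of $s\in\Delta$, the harmonic measures are barycentric coordinates:
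\[
\sum_v\omega_v(s)=1,\qquad\sum_v\omega_v(s)\,v=s.
\]
This places $\mu$ in the correct face of $\Sigma$.

The Legendre transform $\sigma_f$ of the Ronkin function, known as the \emph{surface tension}, solves $\det D^2\sigma_f=\pi^2$. It follows that for a second Harnack curve $f'$ the difference $\sigma_{f'}-\sigma_f$ is subharmonic in the conformal structure of $f$. The maximum principle gives
\[
\sigma_{f'}(s)-\sigma_f(s)\leq\sum_v\omega_v^f(s)\big(\sigma_{f'}(v)-\sigma_f(v)\big).
\]
After integration over $\Delta$, this says that $\mu$ is a strict supergradient of $\int_\Delta\sigma_f$ with respect to the values $\sigma_f(v)$. In particular, $\mu$ is injective. We prove continuity by following the harmonic measures through a degeneration, and obtain surjectivity from invariance of domain.

\subsection{Connections with previous work}

That averages of barycentric coordinates fill out the secondary polytope is the fiber polytope construction of Billera--Sturmfels~\cite{BS92}. Theorem~\ref{thm:intro:main} says that harmonic measures on Harnack meshes realize each average exactly once. Spaces of toric degenerations were related to secondary polytopes by Kapranov--Sturmfels--Zelevinsky~\cite{KSZ91} and Pir--Sottile~\cite{PS22}. In those spaces every proper face lies at infinity, unlike in ours.

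The conformal structure attached to a solution of $\det D^2\sigma=\mathrm{const}$ goes back to J\"orgens~\cite{Jor54}. Kenyon--Okounkov~\cite{KO06} studied the variation of the Ronkin function with its intercepts, and proved that genus zero curves minimize the volume under it for given boundary data. Our inequality is a global counterpart of that variational calculation, in which the boundary data may vary too. The maximum principle on a Harnack curve, with the amoeba as a chart, is also used by Berggren--Borodin~\cite[Section 6]{BB25}. Piecewise unimodular homeomorphisms like the one behind Theorem~\ref{thm:intro:abstract} are well known, see for instance Panti~\cite{Pan07}. Meshes and expanded spines are due to Olarte, but we do not use the descriptions of $\cH_\Delta$ in~\cite{KO06,Ola21}.

\subsection*{Outline of the paper}
Section~\ref{sec:harnack} collects the facts about Harnack curves that we need. Section~\ref{sec:compactification} defines $\Hbar$ and $\mu$, and locates the image of each cell. Section~\ref{sec:main} states the main results and derives Theorem~\ref{thm:main} from two inputs. These are injectivity, proved in Section~\ref{sec:comparison}, and the analysis of degenerations, carried out in Section~\ref{sec:degenerations}. Theorem~\ref{thm:abstract} is proved in Section~\ref{sec:abstract}.

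\section{Harnack curves and harmonic measure}\label{sec:harnack}

In this section we recall known properties of amoebas and Harnack curves, and then introduce the harmonic measures. Throughout, $\Delta$ is a convex lattice polygon with non-empty interior and $A=\Delta\cap\ZZ^2$.

\subsection{The Ronkin function and the surface tension}

Let $f=\sum_va_vz^v$ be a nonzero Laurent polynomial in $z=(z_1,z_2)$ with Newton polygon $\Delta_f\subset\Delta$. For $P\subset\RR^2$ put $f|_P=\sum_{v\in P}a_vz^v$. Let $C_f\subset(\CC^*)^2$ be the zero set of $f$, and let $\Log z=(\log|z_1|,\log|z_2|)$. The \emph{amoeba} and the \emph{Ronkin function} are
\[
\cA_f=\Log(C_f),\qquad R_f(x)=\frac1{(2\pi)^2}\int_{[0,2\pi]^2}\log\big|f(e^{x_1+\ii\theta_1},e^{x_2+\ii\theta_2})\big|\dd\theta.
\]

\begin{fact}\label{fact:ronkin}
\begin{enumerate}[(1)]
\item \cite{FPT00,PR04} The function $R_f$ is convex. It is affine on each component of $\RR^2\setminus\cA_f$. Its gradient there is a lattice point $v\in\Delta_f$, given by the winding numbers of $f$ on the torus $\Log^{-1}(x)$. Different components have different gradients, and every vertex of $\Delta_f$ occurs.
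\item \cite{Mah62} There is a constant $K=K(\Delta)$ such that $\big|R_f(x)-\max_v(\log|a_v|+\langle v,x\rangle)\big|\leq K$.
\item \cite{Boy98} If $f_n\to f\neq0$ coefficientwise, with supports in $A$, then $R_{f_n}\to R_f$ pointwise. By convexity, the convergence is locally uniform.
\item \cite{PR04} The Monge--Amp\`ere measure of $R_f$ is supported on $\cA_f$ and has mass $\area(\Delta_f)$. Moreover, $\area(\cA_f)\leq\pi^2\area(\Delta_f)$.
\end{enumerate}
\end{fact}

We denote the component with gradient $v$ by $E_v$, and the set of gradients that occur by $B_f$. The \emph{surface tension} is
\begin{equation}\label{eq:sigma}
\sigma_f(s)=\sup_{x\in\RR^2}\big(\langle s,x\rangle-R_f(x)\big),\qquad s\in\Delta_f.
\end{equation}
By Fact~\ref{fact:ronkin}(2), it differs by at most $K$ from the convex envelope of $v\mapsto-\log|a_v|$. It is therefore a bounded, lower semicontinuous convex function on a polygon, and hence continuous~\cite[Theorem 10.2]{Roc70}. The same fact shows that for $s\in\Int\Delta_f$ the function maximized in~\eqref{eq:sigma} tends to $-\infty$ as $|x|\to\infty$.

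For an affine function $\lambda$ on $\RR^2$, the \emph{rescaling} $f^\lambda=\sum_va_ve^{\lambda(v)}z^v$ satisfies
\begin{equation}\label{eq:rescale}
\sigma_{f^\lambda}=\sigma_f-\lambda.
\end{equation}

The following standard lemma will allow us to glue surface tensions.

\begin{lemma}\label{lem:boundary}
Suppose that $\Delta_f$ is two-dimensional, and let $\Gamma$ be one of its sides. Then $\sigma_f=\sigma_{f|_\Gamma}$ on $\Gamma$. This function is piecewise affine, and its break points together with the endpoints of $\Gamma$ form the set $B_f\cap\Gamma$. At an endpoint $v$ its value is $-\log|a_v|$.
\end{lemma}

\begin{proof}
After an affine unimodular change of exponents, $\Gamma=[0,d]\times\{0\}$ and $\Delta_f$ lies in the upper half plane. Put $p(z_1)=f|_\Gamma$. By Fact~\ref{fact:ronkin}(3) and convexity, $R_f(x_1,x_2)$ decreases to $R_p(x_1)$ as $x_2\to-\infty$. This gives the first claim. By Jensen's formula, $R_p$ is piecewise affine, and its slope at $x_1$ counts the roots of $p$ in $|z_1|<e^{x_1}$. Hence $\sigma_p$ is piecewise affine, has the stated values at the endpoints, and has the slopes of $R_p$ as its break points and endpoints.

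Let $j$ be such a slope, attained near $x_1$. For $x_2\ll0$ the polynomial $f$ has no zeros on $\Log^{-1}(x)$ and has the same winding numbers there as $p$. Thus $(j,0)\in B_f$. Conversely, if $v\in B_f\cap\Gamma$, then every point of the open set $E_v$ is a subgradient of $\sigma_f$ at $v$. So $v$ is a break point or an endpoint.
\end{proof}

\subsection{Harnack curves}

\begin{definition}
A \emph{Harnack polynomial} is a real Laurent polynomial $f$ with $\area(\cA_f)=\pi^2\area(\Delta_f)>0$. Two real polynomials are \emph{equivalent} if $f'(z)=cf(t_1z_1,t_2z_2)$ for some $c,t_1,t_2\in\RR^*$. The moduli space $\cH_\Delta$ is the space of classes $[f]$ of Harnack polynomials with Newton polygon $\Delta$.
\end{definition}

By~\cite[Theorem 1]{MR01}, these polynomials define exactly the possibly singular Harnack curves. In the next statement, parts (1), (2) and (4) are from~\cite{Mik00,MR01}, see also~\cite[Section 2]{Ola21}. For part (3), see~\cite{MR01,Pas16} and~\cite[Section 5]{KOS06}.

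\begin{fact}\label{fact:harnack}
Let $f$ be a Harnack polynomial with Newton polygon $\Delta$, and let $X$ be the normalization of the closure of $C_f$ in the toric surface of $\Delta$.
\begin{enumerate}[(1)]
\item The polynomial $f$ is irreducible, and $\Log$ is at most two-to-one on $C_f$. The only singular points of $C_f$ are isolated real nodes.
\item The real locus of $X$ separates $X$ into two conjugate halves, and $\Log$ maps each half diffeomorphically onto $\Int\cA_f$. The real locus consists of finitely many points on the toric boundary and of curves $O_v$, $v\in B_f$, with $\Log(O_v)=\partial E_v$.
\item The function $R_f$ is $C^1$ on $\RR^2$. On $\Int\cA_f$ it is smooth and $\det D^2R_f=\pi^{-2}$. There are signs $\varepsilon_1,\varepsilon_2$ such that on one of the halves, denoted by $X^+$, the point above $x$ is
\[
\big(\varepsilon_1e^{x_1+\ii\pi\partial_2R_f(x)},\ \varepsilon_2e^{x_2-\ii\pi\partial_1R_f(x)}\big).
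\]
\item We have $B_f=A$ exactly when the closure of $C_f$ is smooth and transverse to the toric boundary. Such Harnack polynomials exist. They form an open subset of $\RR^A$, since for smooth transverse curves the Harnack property depends only on the isotopy type.
\end{enumerate}
\end{fact}

Every point of $\Int\Delta$ is a value of $\nabla R_f$, and outside $\Int\cA_f$ the gradient takes values in $B_f$. Together with convexity and part (3), this shows that $s=\nabla R_f\circ\Log$ is a diffeomorphism
\begin{equation}\label{eq:chart}
s:X^+\to\Int\Delta\setminus B_f,\qquad\text{with $s\to v$ at every point of $O_v$.}
\end{equation}
We use it to identify the two spaces. On $\Int\Delta\setminus B_f$ we have $\det D^2\sigma_f=\pi^2$, and the point of $C_f$ corresponding to $s$ is
\begin{equation}\label{eq:param}
p_f(s)=\big(\varepsilon_1e^{\partial_1\sigma_f(s)+\ii\pi s_2},\ \varepsilon_2e^{\partial_2\sigma_f(s)-\ii\pi s_1}\big).
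\end{equation}
This point is non-real when $s\notin A$.

\begin{lemma}\label{lem:rigid}
Let $f,f'$ be Harnack polynomials with the same Newton polygon. Then $\sigma_{f'}-\sigma_f$ is affine if and only if $[f]=[f']$.
\end{lemma}

\begin{proof}
An equivalence consists of a rescaling and changes of sign, so by~\eqref{eq:rescale} it changes $\sigma_f$ by an affine function. Conversely, after a rescaling we may assume that $\sigma_{f'}=\sigma_f$. After changing the signs of the variables, $p_{f'}=p_f$. The irreducible polynomials $f$ and $f'$ then have infinitely many common zeros and the same Newton polygon, so they are proportional.
\end{proof}

\subsection{Harmonic measures}

\begin{lemma}\label{lem:laplace}
A smooth function $u$ on an open subset of $\Int\Delta\setminus B_f$ is subharmonic as a function on $X^+$ if and only if $\Tr\big((D^2\sigma_f)^{-1}D^2u\big)\geq0$.
\end{lemma}

\begin{proof}
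Write $\sigma_{jk}=\partial_j\partial_k\sigma_f$. By~\eqref{eq:param} and $\det D^2\sigma_f=\pi^2$,
\[
|\dd\log z_1|^2=(\sigma_{11}\dd s_1+\sigma_{12}\dd s_2)^2+\pi^2\dd s_2^2=\sigma_{11}\sum_{j,k}\sigma_{jk}\dd s_j\dd s_k.
\]
So the conformal structure of $X^+$ is that of the metric $D^2\sigma_f$. Its determinant is constant, and the cofactor matrix of a Hessian is divergence free. Its Laplace--Beltrami operator is therefore $u\mapsto\Tr((D^2\sigma_f)^{-1}D^2u)$.
\end{proof}

The surface $X^+$ is the interior of a compact bordered Riemann surface of genus zero. We use the maximum principle in its extended form~\cite[Section 3.6]{Ran95}: a bounded subharmonic function on $X^+$ is nonpositive if its upper limit is nonpositive at all but finitely many boundary points. In particular, a bounded harmonic function is determined by its boundary values on the curves $O_v$.

\begin{definition}
For $v\in B_f$, the \emph{harmonic measure} $\omega_v^f$ is the bounded harmonic function on $X^+$ with boundary value $1$ on $O_v$ and $0$ on $O_w$ for $w\neq v$. For $v\in\ZZ^2\setminus B_f$ we set $\omega_v^f=0$.
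\end{definition}

For $v\in B_f$ the function $\omega_v^f$ is strictly positive. By~\eqref{eq:chart} and Lemma~\ref{lem:laplace}, the coordinates $s_1,s_2$ are bounded harmonic functions with boundary values $v_1,v_2$ on $O_v$. Hence
\begin{equation}\label{eq:barycentric}
\sum_v\omega_v^f(s)=1,\qquad\sum_v\omega_v^f(s)\,v=s.
\end{equation}

\section{The compactification and a first result}\label{sec:compactification}

We now define the space of meshes and the moment map, and show that each cell is sent into the expected face of the secondary polytope.

\subsection{The secondary polytope}\label{sec:secondary}

For $\eta\in\RR^A$, let $\hat\eta$ be the largest convex function on $\Delta$ with $\hat\eta\leq\eta$ on $A$. Let $\Delta_1,\dots,\Delta_r$ be its maximal domains of linearity, and put $B_i=\{v\in A\cap\Delta_i:\hat\eta(v)=\eta_v\}$. Then $\Delta_i=\conv B_i$. The collection $S(\eta)=\{B_1,\dots,B_r\}$ is called a \emph{regular subdivision} of $A$. We say that $S$ \emph{refines} $S'$ if each member of $S$ is contained in a member of $S'$.

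For a triangulation $T$ of $\Delta$ with vertices in $A$, let $\varphi_T(v)$ be one third of the total area of the triangles having $v$ as a vertex. The \emph{secondary polytope} $\Sigma\subset\RR^A$ is the convex hull of the vectors $\varphi_T$.

\begin{fact}[{\cite[Chapter 7]{GKZ94}}]\label{fact:gkz}
The polytope $\Sigma$ has dimension $|A|-3$, and
\[
\min_{y\in\Sigma}\langle y,\eta\rangle=\int_\Delta\hat\eta(s)\dd s\qquad\text{for all }\eta\in\RR^A.
\]
The face on which the minimum is attained depends only on $S=S(\eta)$, and we denote it by $F_S$. The map $S\mapsto F_S$ is a bijection from regular subdivisions to non-empty faces, and $F_S\subset F_{S'}$ if and only if $S$ refines $S'$. In particular, $F_{\{A\}}=\Sigma$.
\end{fact}

\subsection{Harnack meshes and their spines}\label{sec:meshes}

\begin{definition}[cf.~{\cite[Section 5]{Ola21}}]
Let $S=\{B_1,\dots,B_r\}$ be a regular subdivision and $\Delta_i=\conv B_i$. Let $f$ be a real polynomial supported on $A$ such that each $f_i=f|_{\Delta_i}$ is a Harnack polynomial with $B_{f_i}=B_i$. The tuple
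\[
\cC=([f_1],\dots,[f_r])\in\cH_{\Delta_1}\times\dots\times\cH_{\Delta_r}
\]
is a \emph{Harnack mesh} over $S$, and we say that $f$ \emph{represents} it. The set of meshes over $S$ is $\cH_S$, and $\Hbar=\bigsqcup_S\cH_S$.
\end{definition}

The meshes with $r=1$ are the elements of $\cH_\Delta$.

Let $\cE$ be the set of primitive lattice segments in $\Delta$ that are not contained in $\partial\Delta$. Suppose that $G$ is continuous and piecewise affine, with lattice polygons as pieces. For $e\in\cE$, let $J_e(G)$ be the jump of $\nabla G$ across $e$ at a generic point of $e$. We measure it in units of the primitive normal vector, with the sign that makes it nonnegative for convex $G$. The numbers $J_e(G)$ are linear in $G$, and they determine $G$ up to an affine function.

For a Harnack polynomial $f$, let $\hat\sigma_f$ be the convex envelope on $\Delta_f$ of the values of $\sigma_f$ at lattice points. Since $\sigma_f$ is convex, $\hat\sigma_f=\sigma_f$ at these points. The \emph{expanded spine} of~\cite{Ola21} is the corner locus of $x\mapsto\max_v(\langle v,x\rangle-\sigma_f(v))$. Its vertices are the gradients of $\hat\sigma_f$, so its edge dual to $e$ has lattice length $J_e(\hat\sigma_f)$. For a mesh $\cC$ and $e\in\cE$ we accordingly set
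\begin{equation}\label{eq:lengths}
\ell_e(\cC)=
\begin{cases}
J_e(\hat\sigma_{f_i}),&\text{if $e\subset\Delta_i$ and $e\not\subset\partial\Delta_i$,}\\
\infty,&\text{if $e\subset\Delta_i\cap\Delta_j$ for some $i\neq j$,}\\
0,&\text{if $e$ is contained in no $\Delta_i$.}
\end{cases}
\end{equation}

\begin{definition}
The topology of $\Hbar$ is the one induced by the map $\ell:\Hbar\to[0,\infty]^\cE$.
\end{definition}

We will see in Corollary~\ref{cor:injective} that $\ell$ is injective, so this topology is metrizable.

\subsection{The moment map}

\begin{definition}
For a Harnack polynomial $f$ with $\Delta_f\subset\Delta$, and for a mesh $\cC=([f_1],\dots,[f_r])$, define vectors in $\RR^A$ by
\[
\mu_v(f)=\int_{\Delta_f}\omega_v^f(s)\dd s,\qquad\mu(\cC)=\sum_{i=1}^r\mu(f_i).
\]
\end{definition}

As a function of $s$, the harmonic measure depends only on $[f]$, so $\mu(\cC)$ is well defined. The substitution $s=\nabla R_f(x)$, which has Jacobian $\pi^{-2}$, gives formula~\eqref{eq:intro:mu}.

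\begin{proposition}\label{prop:faces}
If $\cC\in\cH_S$, then $\mu(\cC)$ lies in the relative interior of $F_S$.
\end{proposition}

\begin{proof}
Let $\eta\in\RR^A$. By~\eqref{eq:barycentric} and the convexity of $\hat\eta$,
\begin{equation}\label{eq:jensen}
\sum_{v\in B_i}\omega_v^{f_i}(s)\,\eta_v\geq\hat\eta(s),\qquad s\in\Int\Delta_i\setminus A.
\end{equation}
Integrating and summing over $i$ gives $\langle\mu(\cC),\eta\rangle\geq\int_\Delta\hat\eta$. Since $\eta$ is arbitrary, $\mu(\cC)\in\Sigma$. Moreover, $\mu(\cC)\in F_{S(\eta)}$ if and only if~\eqref{eq:jensen} is an equality almost everywhere for each $i$.

Suppose that equality holds at $s\in\Int\Delta_i\setminus A$. Let $\lambda$ be the affine function that agrees with $\hat\eta$ on a maximal domain of linearity containing $s$. Then $\lambda\leq\eta$ on $A$, and $\sum_{v\in B_i}\omega_v^{f_i}(s)(\eta_v-\lambda(v))=0$. All the weights are positive, so $\eta=\lambda$ on $B_i$. That is, $B_i$ is contained in a member of $S(\eta)$. Conversely, such a containment gives equality in~\eqref{eq:jensen}, by~\eqref{eq:barycentric}.

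Thus $\mu(\cC)\in F_{S(\eta)}$ if and only if $S$ refines $S(\eta)$. By Fact~\ref{fact:gkz}, the faces containing $\mu(\cC)$ are exactly those containing $F_S$.
\end{proof}

\section{Main results}\label{sec:main}

This section gives the precise form of Theorems~\ref{thm:intro:main} and~\ref{thm:intro:abstract}. We prove the first of them here, using three statements that are established independently in Sections~\ref{sec:comparison} and~\ref{sec:degenerations}.

\subsection{The space of meshes}

\begin{definition}
A sequence $f_n$ of Harnack polynomials with Newton polygon $\Delta$ \emph{degenerates} to a mesh $\cC$ if, for each piece of $\cC$, there are polynomials equivalent to $f_n$ that converge coefficientwise to a representative of that piece.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Delta$ be any convex lattice polygon with non-empty interior.
\begin{enumerate}[(a)]
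\item The map $\mu:\Hbar\to\Sigma$ is a homeomorphism. For every regular subdivision $S$, the image of $\cH_S$ is the relative interior of $F_S$.
\item A sequence $[f_n]$ in $\cH_\Delta$ converges to $\cC\in\Hbar$ if and only if $f_n$ degenerates to $\cC$. In particular, $\Hbar$ induces the usual quotient topology on $\cH_\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following three statements.
\begin{enumerate}[(I)]
\item The maps $\mu$ and $\ell$ are injective on $\Hbar$ (Corollary~\ref{cor:injective}).
\item Every sequence of Harnack polynomials with Newton polygon $\Delta$ has a subsequence $f_n$ that degenerates to a mesh $\cC$ and satisfies $\ell([f_n])\to\ell(\cC)$ (Proposition~\ref{prop:compact}).
\item If $f_n$ degenerates to $\cC$, then $\mu(f_n)\to\mu(\cC)$ (Proposition~\ref{prop:continuous}).
\end{enumerate}

\emph{The top cell.} Let $\mathcal N$ be the set of Harnack polynomials with $B_f=A$ whose coefficients at three fixed vertices of $\Delta$ have modulus one. By Fact~\ref{fact:harnack}(4), it is a non-empty manifold of dimension $|A|-3$. Each class in $\cH_{\{A\}}$ meets $\mathcal N$ in one orbit of the group $\{\pm1\}^3$ of sign changes. This group acts freely. Indeed, suppose that $f(\varepsilon z)=\pm f(z)$ with $\varepsilon\neq(1,1)$. For $p=p_f(s)$ with generic $s$, the points $p,\bar p,\varepsilon p$ would be three distinct zeros on one torus, contrary to Fact~\ref{fact:harnack}(1).

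By (I), (III) and Proposition~\ref{prop:faces}, the map $\mu$ is a continuous injection of the manifold $\mathcal N/\{\pm1\}^3$ into the relative interior $\Sigma^\circ$ of $\Sigma$. The dimensions agree. By invariance of domain, the image $V=\mu(\cH_{\{A\}})$ is open in $\Sigma^\circ$.

\emph{Surjectivity.} By (II) and (III), every point $y$ of the closure of $V$ equals $\mu(\cC)$ for some mesh $\cC$. If $y\in\Sigma^\circ$, then Proposition~\ref{prop:faces} forces $\cC\in\cH_{\{A\}}$. So $V$ is also closed in $\Sigma^\circ$, and $V=\Sigma^\circ$. The closure of $V$ is then $\Sigma$, and hence $\mu$ is surjective. With (I) and Proposition~\ref{prop:faces}, this shows that $\mu$ maps each $\cH_S$ bijectively onto the relative interior of $F_S$.

\emph{Continuity.} Put $\Psi=\ell\circ\mu^{-1}:\Sigma\to[0,\infty]^\cE$. Let $y_n=\mu(f_n)\in\Sigma^\circ$ converge to $y\in\Sigma$. By (II), every subsequence has a further subsequence that degenerates to a mesh $\cC$, with $\Psi(y_n)\to\ell(\cC)$. By (III), $\mu(\cC)=y$. Therefore $\Psi(y_n)\to\Psi(y)$.

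Now let $y_n\to y$ be any convergent sequence in $\Sigma$, and fix a metric on $[0,\infty]^\cE$. By the case just treated, there are $y_n'\in\Sigma^\circ$ within $1/n$ of $y_n$ such that $\Psi(y_n')$ is within $1/n$ of $\Psi(y_n)$. It follows again that $\Psi(y_n)\to\Psi(y)$. So $\Psi$ is a continuous injection of a compact space into a Hausdorff space, and hence a homeomorphism onto $\ell(\Hbar)$. This proves (a).

\emph{Part (b).} Degeneration implies convergence, by (III) and (a). Conversely, let $[f_n]\to\cC$. By (II) and the injectivity of $\ell$, every subsequence has a further subsequence that degenerates to $\cC$. Hence the distance in $\RR^A$ from a fixed representative of a piece of $\cC$ to the equivalence class of $f_n$ tends to zero. This is the required degeneration.
\end{proof}

Since the faces of a polytope form a regular CW complex, we obtain the following.

\begin{corollary}\label{cor:cw}
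The space $\Hbar$ is a closed ball of dimension $|A|-3$, in which the smooth Harnack curves are dense. It is a regular CW complex with open cells $\cH_S$. The closure of $\cH_S$ is a closed ball, equal to the union of the $\cH_{S'}$ over all regular refinements $S'$ of $S$.
\end{corollary}

\begin{remark}
If $B\subset A$ contains the vertices of $\Delta$, then $F_{\{B\}}$ is the secondary polytope of $B$. So this polytope is homeomorphic to the closure of the locus of curves with $B_f=B$. When $B$ is the set of vertices, it is an associahedron.
\end{remark}

\subsection{The closure among abstract tropical curves}\label{sec:main:abstract}

For a mesh $\cC$, let $D(\cC)$ be the plane graph with vertex set $A$ whose edges are the primitive segments of $\partial\Delta$ and the segments $e\in\cE$ with $\ell_e(\cC)>0$. Its bounded faces are the domains of linearity of the functions $\hat\sigma_{f_i}$, so they are convex polygons. The function $\sigma_{f_i}$ is not affine on any segment in $\Int\Delta_i$. Hence no lattice point is interior to a face, and $D(\cC)$ is connected.

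The \emph{abstract spine} $\Upsilon(\cC)$ is the dual graph. It has a vertex for each bounded face and an edge of length $\ell_e(\cC)$ for each interior edge $e$. It also has a leg for each primitive segment of $\partial\Delta$, labelled by that segment. Its genus is $g=|A\cap\Int\Delta|$, and it has $b=|A\cap\partial\Delta|$ legs.

Let $\Mbar$ be the space of isomorphism classes of stable weighted graphs of genus $g$ with $b$ labelled legs and edge lengths in $(0,\infty]$. We need two of its properties~\cite{Cap13}. It is compact and Hausdorff. Also, for a trivalent graph with edge set $E$, the map $[0,\infty]^E\to\Mbar$ that assigns the lengths and contracts edges of length zero is continuous. Let $Y_\Delta$ be the closure of $\Upsilon(\cH_\Delta)$ in $\Mbar$.

\begin{theorem}\label{thm:abstract}
\begin{enumerate}[(a)]
\item The map $\Upsilon$ is a quotient map from $\Hbar$ onto $Y_\Delta$. Whenever it is injective, $Y_\Delta$ is homeomorphic to $\Sigma$, cell by cell.
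\item Every lattice polygon has an integer dilation $\Delta$ such that $\Upsilon$ identifies two vertices of $\Hbar$ and $Y_\Delta$ is not simply connected.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:abstract}.

\section{The comparison inequality}\label{sec:comparison}

In this section we prove that a mesh is determined by its moment map, and also by its edge lengths. For Harnack polynomials $f,f'$ with the same Newton polygon, set
\[
\mathcal D(f,f')=\sum_v\mu_v(f)\big(\sigma_{f'}(v)-\sigma_f(v)\big)-\int_{\Delta_f}\big(\sigma_{f'}-\sigma_f\big)\dd s.
\]

\begin{proposition}\label{prop:comparison}
For such $f,f'$ and all $s\in\Int\Delta_f\setminus B_f$,
\begin{equation}\label{eq:comparison}
\sigma_{f'}(s)-\sigma_f(s)\leq\sum_{v\in B_f}\omega_v^f(s)\big(\sigma_{f'}(v)-\sigma_f(v)\big).
\end{equation}
Consequently $\mathcal D(f,f')\geq0$, with equality if and only if $[f]=[f']$.
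\end{proposition}

\begin{proof}
Let $u$ be the left side of~\eqref{eq:comparison} minus the right side, viewed as a function on the half $X^+$ of the curve of $f$. It is bounded and continuous. By~\eqref{eq:chart} and the continuity of both surface tensions on $\Delta_f$, it tends to zero at every point of every $O_v$.

On $U=\Int\Delta_f\setminus\ZZ^2$ both Hessians are positive definite with determinant $\pi^2$. So $M=(D^2\sigma_f)^{-1}D^2\sigma_{f'}$ is diagonalizable, with positive eigenvalues whose product is $1$. Since the $\omega_v^f$ are harmonic,
\begin{equation}\label{eq:amgm}
\Tr\big((D^2\sigma_f)^{-1}D^2u\big)=\Tr M-2\geq0,
\end{equation}
with equality only where $M=I$. By Lemma~\ref{lem:laplace}, $u$ is subharmonic on $X^+$ outside a finite set. This set is removable because $u$ is continuous. The extended maximum principle gives $u\leq0$, which is~\eqref{eq:comparison}.

Now $\mathcal D(f,f')=-\int u\dd s\geq0$. If it vanishes, then $u=0$, and~\eqref{eq:amgm} gives $D^2\sigma_{f'}=D^2\sigma_f$ on the connected set $U$. So $\sigma_{f'}-\sigma_f$ is affine. Conversely, if this difference is affine, then $u=0$ by~\eqref{eq:barycentric}. Lemma~\ref{lem:rigid} completes the proof.
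\end{proof}

\begin{corollary}\label{cor:injective}
The maps $\mu$ and $\ell$ are injective on $\Hbar$.
\end{corollary}

\begin{proof}
Let $\cC$ and $\cC'$ be meshes represented by $f$ and $f'$.

Suppose that $\mu(\cC)=\mu(\cC')$. By Proposition~\ref{prop:faces}, the two meshes have the same subdivision. By Lemma~\ref{lem:boundary}, the functions $\sigma_{f_i'}-\sigma_{f_i}$ agree on common faces of the polygons $\Delta_i$. Their values at lattice points therefore define a single vector $\delta\in\RR^A$. The integrals cancel in the sum
\[
\sum_i\big(\mathcal D(f_i,f_i')+\mathcal D(f_i',f_i)\big)=\langle\mu(\cC)-\mu(\cC'),\delta\rangle=0.
\]
By Proposition~\ref{prop:comparison}, $[f_i]=[f_i']$ for every $i$.

Suppose instead that $\ell(\cC)=\ell(\cC')$. The infinite lengths determine the polygons $\Delta_i$. The finite lengths show that each $\hat\sigma_{f_i'}-\hat\sigma_{f_i}$ is affine. So $\sigma_{f_i'}-\sigma_{f_i}$ agrees on $A\cap\Delta_i$ with an affine function $\lambda$. By~\eqref{eq:barycentric}, the pairings of $\mu(f_i)$ and $\mu(f_i')$ with $\lambda|_A$ both equal $\int_{\Delta_i}\lambda$. Hence $\mathcal D(f_i,f_i')+\mathcal D(f_i',f_i)=0$, and again $[f_i]=[f_i']$. This also gives $B_{f_i}=B_{f_i'}$, so $\cC=\cC'$.
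\end{proof}

\begin{remark}
Proposition~\ref{prop:comparison} describes the inverse of the moment map variationally. If $y=\mu(f)$ with $[f]\in\cH_\Delta$, then $[f]$ is the unique maximizer on $\cH_\Delta$ of $[f']\mapsto\int_\Delta\sigma_{f'}\dd s-\sum_vy_v\sigma_{f'}(v)$.
\end{remark}

\section{Degenerations}\label{sec:degenerations}

Here we prove statements (II) and (III) from the proof of Theorem~\ref{thm:main}. We first extract a limiting mesh from an arbitrary sequence of curves, and then follow the harmonic measures to the limit.

\subsection{The limiting mesh}

\begin{proposition}\label{prop:compact}
Every sequence $f_n=\sum_va_{n,v}z^v$ of Harnack polynomials with Newton polygon $\Delta$ has a subsequence that degenerates to a mesh $\cC$ and along which $\ell([f_n])\to\ell(\cC)$.
\end{proposition}

\begin{proof}
We pass to subsequences without changing notation.

\emph{Step 1: the polygons.} We may assume that there is one triangulation $T$ of $\Delta$, with vertices in $A$, such that every $\hat\sigma_{f_n}$ is affine on each triangle of $T$. The convex functions with this property form a polyhedral cone. It is generated by the affine functions and finitely many convex functions $\rho_k$. Write
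\[
\hat\sigma_{f_n}=\lambda_n+\sum_kt_{n,k}\rho_k,\qquad\lambda_n\text{ affine},\quad t_{n,k}\geq0.
\]
We may assume that $t_{n,k}\to\infty$ for $k$ in a set $I$, and that $t_{n,k}$ converges for $k\notin I$. Put
\[
G_n=\lambda_n+\sum_{k\in I}t_{n,k}\rho_k,\qquad H_n=\hat\sigma_{f_n}-G_n,\qquad\rho=\sum_{k\in I}\rho_k.
\]
Then $H_n$ converges to a convex function $H$ that is affine on the triangles of $T$.

Let $\Delta_1,\dots,\Delta_r$ be the maximal domains of linearity of $\rho$. If $I$ is empty, then $r=1$. A sum of convex functions is affine only where every summand is, so $G_n$ agrees on $\Delta_i$ with an affine function $\lambda_{n,i}$. When $I\neq\emptyset$, the function $G_n-(\min_{k\in I}t_{n,k})\rho$ is convex on $\Delta$ and affine on each $\Delta_i$. It follows that
\begin{equation}\label{eq:diverge}
\begin{aligned}
G_n(v)-\lambda_{n,i}(v)&\to\infty&&\text{for }v\in A\setminus\Delta_i,\\
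J_e(G_n)&\to\infty&&\text{for }e\subset\Delta_i\cap\Delta_j,\ i\neq j.
\end{aligned}
\end{equation}

\emph{Step 2: the limiting polynomial.} Fact~\ref{fact:ronkin}(2) gives $\log|a_{n,v}|\leq K-\sigma_{f_n}(v)$. So the numbers $a_{n,v}e^{G_n(v)}$ are bounded, and we may assume that they converge to the coefficients of a real polynomial $f$. By~\eqref{eq:diverge},
\[
f_{n,i}:=f_n^{\lambda_{n,i}}\longrightarrow f^{(i)}:=f|_{\Delta_i}.
\]
By~\eqref{eq:rescale}, we also have
\begin{equation}\label{eq:Hn}
\sigma_{f_{n,i}}(v)=H_n(v),\qquad v\in A\cap\Delta_i.
\end{equation}

We claim that $f^{(i)}$ has Newton polygon $\Delta_i$. Let $v$ be a vertex of $\Delta_i$, and denote the coefficients of $f_{n,i}$ by $c_{n,u}$. The convex envelope of $u\mapsto-\log|c_{n,u}|$ is at most $H_n(v)+K$ at $v$. So there is a convex combination $v=\sum_u\theta_uu$ of affinely independent points of $A$, with all $\theta_u>0$, such that
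\[
-\sum_u\theta_u\log|c_{n,u}|\leq H_n(v)+K.
\]
There are finitely many such combinations, and the $c_{n,u}$ are bounded. Every combination other than $v=v$ involves a point $u\notin\Delta_i$, for which $c_{n,u}\to0$. For large $n$, the inequality can therefore hold only for the trivial combination. So $|c_{n,v}|$ stays away from zero, which proves the claim.

\emph{Step 3: the limits are Harnack.} By Fact~\ref{fact:harnack}(3), the Monge--Amp\`ere measure of $R_{f_{n,i}}$ is at most $\pi^{-2}$ times Lebesgue measure. Monge--Amp\`ere measures converge weakly under locally uniform convergence of convex functions~\cite[Chapter 2]{Fig17}. So the same bound holds for $R_{f^{(i)}}$. By Fact~\ref{fact:ronkin}(4),
\[
\area(\Delta_i)\leq\pi^{-2}\area(\cA_{f^{(i)}})\leq\area(\Delta_i).
\]
Thus $f^{(i)}$ is a Harnack polynomial.

Put $B_i=B_{f^{(i)}}$. This set contains the vertices of $\Delta_i$, and Lemma~\ref{lem:boundary} gives $B_i\cap\Delta_j=B_j\cap\Delta_i$. Hence $\{B_1,\dots,B_r\}=S(\eta)$, where $\eta=\rho$ on $\bigcup_iB_i$ and $\eta=\rho+1$ on the rest of $A$. So $f$ represents a mesh $\cC$, and $f_n$ degenerates to $\cC$.

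\emph{Step 4: the intercepts.} We show that $H(v)=\sigma_{f^{(i)}}(v)$ for $v\in A\cap\Delta_i$. By~\eqref{eq:Hn}, $H_n(v)$ is the supremum of the concave function $\langle v,x\rangle-R_{f_{n,i}}(x)$. These functions converge locally uniformly to $\langle v,x\rangle-R_{f^{(i)}}(x)$. Therefore $H(v)\geq\sigma_{f^{(i)}}(v)$. For the reverse inequality there are three cases.
\begin{itemize}
\item If $v\in\Int\Delta_i$, the limiting concave function tends to $-\infty$ at infinity. The suprema are then attained in a fixed compact set for large $n$, and they converge.
\item If $v\in B_i$, fix $x$ in the component $E_v$ of $f^{(i)}$. For large $n$, the polynomial $f_{n,i}$ has no zeros on $\Log^{-1}(x)$ and has winding numbers $v$ there. So all the suprema are attained at $x$, and they converge.
\item Otherwise $v$ lies on a side of $\Delta_i$, between two consecutive points of $B_i$. On the segment joining these points, $\sigma_{f^{(i)}}$ is affine by Lemma~\ref{lem:boundary}, while $H$ is convex. They agree at its endpoints by the previous case, so $H(v)\leq\sigma_{f^{(i)}}(v)$.
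\end{itemize}
Since $H$ is convex and affine on the triangles of $T$, we conclude that $H=\hat\sigma_{f^{(i)}}$ on $\Delta_i$.

\emph{Step 5: the lengths.} We have $\ell_e([f_n])=J_e(G_n)+J_e(H_n)$. If $e$ lies in two of the polygons, this tends to $\infty$ by~\eqref{eq:diverge}. If $e\subset\Delta_i$ and $e\not\subset\partial\Delta_i$, then $J_e(G_n)=0$, and the limit is $J_e(H)=J_e(\hat\sigma_{f^{(i)}})$. If $e$ lies in no $\Delta_i$, then it lies in no edge of $T$, and both terms vanish. These are the three cases of~\eqref{eq:lengths}.
\end{proof}

\subsection{Convergence of the harmonic measures}

\begin{lemma}\label{lem:harmonic}
Let $f_n$ be Harnack polynomials with Newton polygon $\Delta$ that converge coefficientwise to a Harnack polynomial $f$, whose Newton polygon may be smaller. Then $\omega_v^{f_n}(s)\to\omega_v^f(s)$ for all $v\in A$ and all $s\in\Int\Delta_f\setminus A$.
\end{lemma}

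\begin{proof}
Fix $v$ and $s$. It suffices to prove convergence along a subsequence of any given subsequence. We regard each harmonic measure as a conjugation-invariant function on the non-real points of its curve.

Let $p$ be a smooth point of $C_f$. In a small bidisc centered at $p$, the curve $C_f$ is the graph of a holomorphic function over a disc $W$ in one of the two coordinates. For large $n$ the same holds for $C_{f_n}$, and the graphing functions converge uniformly.

If $p$ is non-real, take the bidisc free of real points. The $\omega_v^{f_n}$ then become harmonic functions on $W$ with values in $[0,1]$. Cover the non-real part of $C_f$ by countably many such charts, and pass to a subsequence that converges locally uniformly in each. We obtain a harmonic function $u$ with values in $[0,1]$, characterized by
\begin{equation}\label{eq:limit}
\omega_v^{f_n}(q_n)\to u(q)\qquad\text{whenever $q_n\in C_{f_n}$ tends to a non-real point $q\in C_f$.}
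\end{equation}
In particular, the limits in different charts agree, and $u$ is conjugation invariant. Being bounded, $u$ extends harmonically to the points of $X^+$ above the nodes.

Next let $p\in O_w$, with $w\in B_f$. The graphing functions are now real, so the real points of each curve in the bidisc are the points above the diameter $W\cap\RR$. On this real arc of $C_{f_n}$, the map $\nabla R_{f_n}\circ\Log$ takes a constant value $w_n\in A$, and the arc is part of $O_{w_n}$. Differentiable convex functions that converge to a differentiable function have locally uniformly convergent gradients~\cite[Theorem 25.7]{Roc70}. Hence $w_n=w$ for large $n$.

On each half of $W$, the function $\omega_v^{f_n}-\delta_{vw}$ is therefore harmonic, is at most $1$ in modulus, and vanishes on the diameter. So its modulus is bounded by the harmonic measure of the semicircle in that half disc. This bound is independent of $n$ and tends to zero at $p$. Thus $u$ has boundary value $\delta_{vw}$ on $O_w$ for every $w\in B_f$. By the extended maximum principle, $u=\omega_v^f$. This includes the case $v\notin B_f$, in which $u=0$.

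Finally, $\langle s,x\rangle-R_f(x)$ tends to $-\infty$ at infinity and has the unique maximizer $\nabla\sigma_f(s)$. Hence $\nabla\sigma_{f_n}(s)\to\nabla\sigma_f(s)$. Along a subsequence, $p_{f_n}(s)$ converges to a zero of $f$ above $\nabla\sigma_f(s)$. This zero is $p_f(s)$ or its conjugate, so it is non-real. Now~\eqref{eq:limit} gives the claim.
\end{proof}

\begin{proposition}\label{prop:continuous}
If $f_n$ degenerates to $\cC$, then $\mu(f_n)\to\mu(\cC)$.
\end{proposition}

\begin{proof}
As a function of $s$, the harmonic measure is unchanged by equivalence. So Lemma~\ref{lem:harmonic} applies on each $\Delta_i$. It shows that almost everywhere on $\Delta_i$, the function $\omega_v^{f_n}$ converges to the corresponding harmonic measure of the $i$th piece. The polygons $\Delta_i$ tile $\Delta$, and $0\leq\omega_v^{f_n}\leq1$. The claim follows by dominated convergence.
\end{proof}

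This completes the proof of Theorem~\ref{thm:main}.

\section{Abstract spines}\label{sec:abstract}

In this final section we prove Theorem~\ref{thm:abstract}. We first attach a permutation of $A$ to any two meshes with the same abstract spine. We then construct a pair whose permutation is non-trivial, and use it to produce a non-trivial covering of $Y_\Delta$.

\subsection{Meshes with the same abstract spine}

By an \emph{isomorphism} $D(\cC)\to D(\cC')$ we mean a graph isomorphism that preserves the cyclic order of the edges at each vertex and is the identity on $\partial\Delta$. Since the graphs are connected, there is at most one.

\begin{lemma}\label{lem:whitney}
If $\Upsilon(\cC)=\Upsilon(\cC')$, then there is an isomorphism $D(\cC)\to D(\cC')$, and it preserves the lengths $\ell_e$. The induced permutation $\tau(\cC,\cC')$ of $A$ is locally constant on the set of all such pairs.
\end{lemma}

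\begin{proof}
Form a simple planar graph $\Gamma$ from $\Upsilon(\cC)$ as follows. Merge parallel edges, give each leg an endpoint, and join these endpoints into an outer cycle in the order of their labels. Each vertex of $\Gamma$ corresponds to a compact convex set, namely a bounded face of $D(\cC)$ or a primitive segment of $\partial\Delta$.

We check that $\Gamma$ is $3$-connected. Delete two vertices. If both are outer, the inner vertices remain connected to each other, and every remaining outer vertex is attached to one of them. Otherwise, what remains of the outer cycle is connected. The complement of the union of two compact convex sets in the plane is connected. So from any remaining face, a generic path leads out of $\Delta$ while avoiding the two deleted sets. This path gives a walk in $\Gamma$ to the remaining part of the outer cycle.

An isomorphism of abstract spines induces an isomorphism $\Gamma\to\Gamma'$ that fixes the outer cycle. By Whitney's theorem~\cite{Whi32}, a $3$-connected planar graph has a unique embedding in the sphere, up to reflection. Since the outer cycle bounds a face and is fixed, the isomorphism preserves all cyclic orders. Two adjacent convex faces meet in a single segment, so parallel edges of the spine are consecutive and have equal lengths. We may therefore match them in their planar order. Passing to the dual graphs gives the required isomorphism.

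For the last claim, let $(\cC_n,\cC_n')\to(\cC,\cC')$ be a convergent sequence of such pairs. Along a subsequence of any given subsequence, the graphs $D(\cC_n)$ and $D(\cC_n')$ and the isomorphism $\psi$ between them do not depend on $n$. The graphs $D(\cC)$ and $D(\cC')$ are obtained by deleting the edges whose lengths tend to zero, and $\psi$ matches these edges. So $\psi$ restricts to the isomorphism $D(\cC)\to D(\cC')$. Hence $\tau(\cC_n,\cC_n')=\tau(\cC,\cC')$ for large $n$.
\end{proof}

\subsection{Two isomorphic regular triangulations}

\begin{lemma}\label{lem:twist}
Every lattice polygon has an integer dilation $\Delta$ with regular unimodular triangulations $T$ and $T'$, and a homeomorphism $\phi:\Delta\to\Delta$, such that $\phi$ maps $T$ to $T'$, fixes $\partial\Delta$ pointwise, and moves a lattice point.
\end{lemma}

\begin{proof}
Let $t(u)=\max(0,1-|u|)$, and define homeomorphisms of the plane by
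\[
\alpha(x,y)=(x+t(y),y),\qquad\beta(x,y)=(x,y+t(x)),\qquad\phi=\alpha\beta\alpha^{-1}\beta^{-1}.
\]
Suppose that $p=(x,y)$ has $|x|\geq2$. Then $\beta$ fixes both $p$ and $\alpha^{-1}(p)$, so $\phi(p)=p$. If $|y|\geq2$, then $\alpha$ fixes both $p$ and $\beta^{-1}(p)$, with the same conclusion. On the other hand,
\[
\phi(1,0)=\phi\beta\alpha(0,0)=\alpha\beta(0,0)=(0,1).
\]
The maps $\phi^{\pm1}$ are piecewise affine with finitely many rational pieces, and on each piece they belong to $SL_2(\ZZ)\ltimes\ZZ^2$.

After a dilation and a lattice translation, $\Delta$ contains $[-2,2]^2$. Then $\phi$ preserves $\Delta$ and fixes its boundary. Choose finitely many rational lines $\{\lambda_j'=0\}$ that cut $\Delta$ into convex polygons on each of which $\phi^{-1}$ is affine. The images of these polygons under $\phi^{-1}$ are rational convex polygons. Let $\{\lambda_j=0\}$ be the lines spanned by their sides. Dilate once more, conjugating $\phi$ by the dilation, so that both families of lines cut $\Delta$ into lattice polygons. These polygons are the domains of linearity of the convex functions
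\[
h=\sum_j|\lambda_j|\qquad\text{and}\qquad h'=\sum_j|\lambda_j'|.
\]

Add to $h|_A$ a small multiple of a generic strictly convex function. The resulting heights induce a regular triangulation $T$ that refines the subdivision given by $h$ and uses every lattice point. In particular, $T$ is unimodular. The map $\phi$ is affine and unimodular on each triangle of $T$. So $T'=\phi(T)$ is a unimodular triangulation, and it refines the subdivision given by $h'$.

It remains to see that $T'$ is regular. Let $q$ be a convex function whose domains of linearity are the triangles of $T$. The function $h'+\epsilon\,q\circ\phi^{-1}$ is continuous and affine on the triangles of $T'$. Consider an interior edge of $T'$. If it runs through the interior of a domain of linearity of $h'$, then $\phi^{-1}$ is affine across it, so $q\circ\phi^{-1}$ has a positive jump there. Otherwise $h'$ has a positive jump, which dominates for small $\epsilon>0$. Thus all the jumps are positive, and $T'$ is regular.
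\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

\begin{proof}[Proof of part (a)]
For a unimodular triangulation $T$ of $\Delta$, the meshes with $D(\cC)\subset T$ form a closed subset of $\Hbar$. These finitely many sets cover $\Hbar$. On each of them, $\Upsilon$ is the composition of $\ell$ with the continuous map to $\Mbar$ given by the dual graph of $T$. So $\Upsilon$ is continuous. By Corollary~\ref{cor:cw}, the space $\Hbar$ is compact and $\cH_\Delta$ is dense in it. Since $\Mbar$ is Hausdorff, $\Upsilon$ is a closed map with image $Y_\Delta$. The claim follows, using Theorem~\ref{thm:main} for the second sentence.
\end{proof}

\begin{proof}[Proof of part (b)]
Take $\Delta$, $T$, $T'$ and $\phi$ from Lemma~\ref{lem:twist}. By Theorem~\ref{thm:main}, there is exactly one mesh $\cC_0$ over $T$ and one mesh $\cC_1$ over $T'$. Their abstract spines are the dual graphs of $T$ and $T'$ with all edge lengths infinite. So $\phi$ shows that $\Upsilon(\cC_0)=\Upsilon(\cC_1)$, and
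\[
\tau(\cC_0,\cC_1)=\phi|_A\neq\mathrm{id}.
\]
In particular, $\cC_0\neq\cC_1$.

Let $\mathfrak S$ be the group of permutations of $A$. On $\Hbar\times\mathfrak S$, declare
\[
(\cC,\gamma)\sim(\cC',\tau(\cC,\cC')\gamma)\qquad\text{whenever }\Upsilon(\cC)=\Upsilon(\cC').
\]
Because isomorphisms are unique, this is an equivalence relation. It is closed, by part (a) and Lemma~\ref{lem:whitney}. So the quotient $\widetilde Y$ is a compact Hausdorff space. The finite group $\mathfrak S$ acts freely on $\widetilde Y$ by right multiplication, and the orbit space is $Y_\Delta$ by part (a). Hence $\widetilde Y\to Y_\Delta$ is a covering.

Choose a path $\cC_t$ from $\cC_0$ to $\cC_1$ in the ball $\Hbar$. Then $\Upsilon(\cC_t)$ is a loop in $Y_\Delta$, and the classes of $(\cC_t,\mathrm{id})$ form a lift of it. This lift starts at the class of $(\cC_1,\phi|_A)$ and ends at the class of $(\cC_1,\mathrm{id})$. These classes differ, so the loop is not contractible.
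\end{proof}

\end{document}
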